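\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact isochronous routes and a phase-dependent scaling law for secondary shearless curves in two-harmonic standard maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-harmonic standard map describes the competition between two resonant modes $m_1<m_2$. The effect of a phase shift between the modes has been studied numerically for three phases and $m_2\le 6$. Here we treat it analytically. For all modes, amplitudes and phases, we obtain the number of elliptic period-one points in closed form, with the threshold and type of every isochronous bifurcation. We then count the secondary shearless curves in the small-amplitude limit. At a fixed amplitude ratio, their number inside one resonance grows as $n^{4/5}$, where $n=m_2/m_1$, unless the modes are in quadrature. In quadrature it grows as $n^{4/7}$. Both prefactors are explicit. Finally, we prove that these curves are invariant curves of the map itself for most small amplitudes. A twist map with only two harmonics can therefore have arbitrarily many shearless curves in a single island.
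\end{abstract}
\maketitle

\section{Introduction}

Resonant perturbations create islands in the phase space of Hamiltonian systems, such as particles driven by waves and magnetic field lines in plasmas. The usual model for one resonance is the standard map \cite{chirikov}. When two perturbations resonate on the same surface, each favors its own number of islands. The two-harmonic standard map was proposed to describe this competition \cite{mugnaine24}, and the resulting changes in the number of islands are called isochronous bifurcations.

Mugnaine, Viana, Ozorio de Almeida, Elskens and Caldas \cite{source} added a phase shift $\varphi$ between the harmonics. For $\varphi=0,\pi/2,\pi$ and $m_2\le6$, they computed parameter spaces and tabulated the routes from $m_1$ to $m_2$ islands. They also observed that the phase changes the number of secondary shearless curves, on which the rotation number inside an island has an extremum. The description of the full parameter space $(K_1,K_2,\varphi)$ was left open.

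Secondary shearless curves arise near tripling \cite{dms} and saddle-center \cite{di} bifurcations. They have been found numerically in the standard map \cite{abud} and in its two-harmonic version \cite{leal}. In the integrable limit they correspond to critical points of a period function. Biasco and Chierchia \cite{bc} noted that such points always occur between two separatrices, and gave a two-harmonic example with a single separatrix. Potentials with many, or even infinitely many, critical periods have also been constructed \cite{cen,wang}. We know of no earlier law for their number in the two-harmonic system.

In this work, we give the complete period-one diagram and prove such a law, with an exponent that depends on the phase. Two ingredients have close precedents. First, counting the zeros of two sinusoids by following a phase is in the spirit of Bohl's work on trinomials \cite{bohl,tdw}, and Brachtendorf and Eder \cite{be} report a closed formula for the zeros of a two-tone signal. We therefore do not claim the bare count in Theorem~\ref{t1} as new. We derive it in the form needed for the routes and the stability boundaries. Second, shearless curves are known to persist when parameters are adjusted \cite{ddll,ghl}. We prove the version needed here, in which both the frequency and the twist tend to zero and many curves must exist at the same amplitude.

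Section~\ref{s2} introduces the map. Sections~\ref{s3} and \ref{s4} describe its modes and routes. The scaling law is presented in Sec.~\ref{s5}, and Sec.~\ref{s6} contains the conclusions. The proofs are in the appendices.

\section{The model}\label{s2}

We consider, on the cylinder with $x$ taken modulo 1, the map
\begin{equation}\label{map}
y'=y-f(x),\qquad x'=x+y',\qquad
f(x)=\frac{K_1}{2\pi m_1}\sin\alpha+\frac{K_2}{2\pi m_2}\sin\beta ,
\end{equation}
where $\alpha=2\pi m_1x$ and $\beta=2\pi m_2x+\varphi$. The amplitudes are positive and $1\le m_1<m_2$ are integers. We write
\begin{equation}
n=\frac{m_2}{m_1},\quad \kappa=\frac{K_2}{K_1},\quad d=\gcd(m_1,m_2),\quad
g=\gcd(m_2-m_1,m_2+m_1),\quad r=\frac{m_2-m_1}{g}.
\end{equation}
Thus $g=d$ if $(m_2-m_1)/d$ is odd, and $g=2d$ otherwise.

The fixed points on $y=0$ are the zeros of $f$. At such a point the Jacobian has trace $2-R$, where
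\begin{equation}
R=f'(x)=K_1\cos\alpha+K_2\cos\beta .
\end{equation}
We call the point a \emph{well} if $R>0$, a \emph{saddle} if $R<0$, and \emph{degenerate} if $R=0$. A well is elliptic when $R<4$. As in Ref.~\cite{source}, the mode of the system is the number of elliptic points on $y=0$. It equals the number of wells whenever $K_1+K_2<4$.

\section{Phase shift and the modes of the system}\label{s3}

All the thresholds are determined by the function
\begin{equation}\label{Delta}
\Delta(\kappa)=m_2\arcsin\sqrt{\frac{\kappa^2-1}{n^2-1}}
-m_1\arcsin\left(\frac n\kappa\sqrt{\frac{\kappa^2-1}{n^2-1}}\right),
\qquad 1\le\kappa\le n .
\end{equation}
Its derivative is $(m_2/\kappa)\sqrt{(\kappa^2-1)/(n^2-\kappa^2)}$, so it increases strictly from $0$ to $rg\pi/2$. The phase enters through
\begin{equation}
\delta=\operatorname{dist}\bigl(m_1(\varphi-\pi),\,g\pi\mathbb Z\bigr)\in[0,g\pi/2].
\end{equation}
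Let $\ell_1\le\ell_2\le\cdots$ be the sequence $\delta,\ g\pi-\delta,\ g\pi+\delta,\ 2g\pi-\delta,\dots$, and set
\begin{equation}
\kappa_j=\Delta^{-1}(\ell_j),\qquad j=1,\dots,r .
\end{equation}

\begin{theorem}\label{t1}
A degenerate fixed point exists if and only if $\kappa$ is one of $\kappa_1,\dots,\kappa_r$. For every other $\kappa$ there are $N$ wells and $N$ saddles, where
\begin{equation}\label{N}
N=m_1+g\,\#\{j:\kappa_j<\kappa\}.
\end{equation}
\end{theorem}

At larger amplitudes, wells lose stability at $R=4$, where both eigenvalues equal $-1$. To count these wells, define
\begin{gather}
D=16n^2+(n^2-1)(n^2K_1^2-K_2^2),\qquad u_\pm=\frac{\pm\sqrt D-4}{n^2-1},\\
\Lambda_\pm=m_2\arccos\frac{\pm u_\pm}{K_1}\pm m_1\arccos\frac{4-u_\pm}{K_2},\qquad
Z(t,\Lambda)=d\,\#\{k\in\mathbb Z:|t+2\pi dk|\le\Lambda\}.
\end{gather}

\begin{theorem}\label{t2}
Let $\kappa\notin\{\kappa_1,\dots,\kappa_r\}$. If $K_1-K_2\ge4$, or $D\le0$, or $u_+\le-K_1$, there is no elliptic point on $y=0$. Otherwise their number is
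\begin{equation}\label{Nell}
N-[K_1+K_2\ge4]\,Z(m_1\varphi,\Lambda_+)-[K_2-K_1\ge4]\,Z(m_1\varphi+m_2\pi,\Lambda_-),
\end{equation}
where a term with a bracket is present only when the bracketed inequality holds.
\end{theorem}

Equation~(\ref{Nell}) gives the mode throughout the three-dimensional parameter space, for every pair of harmonics. The translation $x\mapsto x+1/m_1$ adds $2\pi n$ to $\varphi$, so phases differing by a multiple of $2\pi d/m_1$ give conjugate maps. This accounts for the identical parameter spaces found in Ref.~\cite{source} for $(m_1,m_2)=(4,5)$.

\section{Routes of isochronous bifurcations}\label{s4}

\begin{theorem}\label{t3}
As $\kappa$ increases through a threshold, $g$ bifurcations occur for each index $j$ with $\kappa_j=\kappa$. Each adds one well and one saddle. They are nondegenerate pitchforks if $\kappa=1$, which is a threshold exactly when $\delta=0$. At every other threshold they are nondegenerate saddle-nodes.
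\end{theorem}

Thresholds coincide only when $\delta=0$ or $\delta=g\pi/2$. Hence there are just three kinds of route, listed in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{|c|l|l|}
\hline
Phase & First step & Later steps, all saddle-node\\
\hline
$0<\delta<g\pi/2$ & $+g$, saddle-node & $+g$ each\\
$\delta=0$ & $+g$, pitchfork & $+2g$ each; the last is $+g$ if $r$ is even\\
$\delta=g\pi/2$ & $+2g$ ($+g$ if $r=1$), saddle-node & $+2g$ each; the last is $+g$ if $r$ is odd\\
\hline
\end{tabular}
\caption{Changes in the number of wells on the way from $m_1$ to $m_2$.}
\label{tab}
\end{table}

For all but finitely many phases modulo $2\pi$, the route is the arithmetic progression $m_1,m_1+g,\dots,m_2$ and contains no pitchfork. For example, the generic route for $(1,4)$ is $1\to2\to3\to4$. The routes $1\to2\to4$ and $1\to3\to4$ found in Ref.~\cite{source} are the two exceptional cases.

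Table~\ref{tab} reproduces 44 of the 45 entries in Table~I of Ref.~\cite{source} and corrects the remaining one. For $(1,3)$ and $\varphi=\pi/2$ we have $g=2$ and $\delta=\pi/2$. The transition therefore occurs by two saddle-nodes, whereas a pitchfork is listed there.

The theorems also give the bifurcation diagram in $\varphi$. At fixed $1<\kappa<n$, degenerate points occur exactly when $m_1(\varphi-\pi)\equiv\pm\Delta(\kappa)\pmod{g\pi}$.

\section{Secondary shearless curves}\label{s5}

Set $K_1=\varepsilon^2$ and $K_2=\kappa\varepsilon^2$. In the resonance cell centered at $x=l/m_1$, with $l$ an integer, we use $\theta=2\pi(m_1x-l)$ and $p=2\pi m_1y/\varepsilon$. The map becomes
\begin{equation}\label{F}
F_\varepsilon:\quad p'=p-\varepsilon V'(\theta),\quad \theta'=\theta+\varepsilon p',
\qquad V=1-\cos\theta-\frac{\kappa}{n^2}\cos(n\theta+\gamma).
\end{equation}
Here $\gamma=\varphi+2\pi nl$ is the local phase, which is $\varphi$ itself in the central cell.

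For small $\varepsilon$, the map follows the flow of $H=p^2/2+V$. A closed orbit of energy $E$ and period $T(E)$ has internal rotation number $\varepsilon/T(E)$ to leading order. We call the orbit \emph{critical} if $T'(E)=0$, and \emph{simple} if in addition $T''(E)\ne0$. The pendulum separatrix has energy $2$. For a fixed $E_0\in(0,2)$, let $\mathcal S$ be the number of critical orbits in $|\theta|<\pi$ with $E\le E_0$.

\begin{theorem}\label{t4}
Fix $\kappa>0$, $E_0\in(0,2)$ and $c_0>0$, and let $n\to\infty$. If $|\cos\gamma|\ge c_0$, then
\begin{equation}\label{law1}
\mathcal S=\frac1\pi\left(\frac{128\,\kappa^2\cos^2\gamma}{\pi}\right)^{1/5}n^{4/5}+O(n^{2/5}).
\end{equation}
If $\cos\gamma=0$, then
\begin{equation}\label{law2}
\mathcal S=\frac2\pi\left(\frac{256\,\kappa^4}{\pi}\right)^{1/7}n^{4/7}+O(1).
\end{equation}
The number of simple critical orbits obeys the same formulas. The implied constants depend only on $\kappa$, $E_0$ and $c_0$.
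\end{theorem}

The mechanism is as follows. The second harmonic adds to $T'$ an oscillation that decays with the amplitude of the orbit. Critical orbits occur in pairs as long as this oscillation exceeds the pendulum shear. In quadrature the perturbation is odd, so its first-order effect vanishes. The second-order oscillation then takes over, with twice the frequency and a faster decay. The critical orbits fill a core of angular size of order $n^{-1/5}$ in the first case and $n^{-3/7}$ in the second.

We now return to the map. By a \emph{shearless curve} we mean an analytic invariant circle near which, in suitable analytic coordinates, the map reads
\begin{equation}\label{nf}
(\vartheta,I)\mapsto\bigl(\vartheta+\omega+bI^2+O(I^3),\ I+O(I^4)\bigr),
\end{equation}
with the circle at $I=0$, $\omega/2\pi$ Diophantine and $b\neq0$.

\begin{theorem}\label{t5}
Fix $n$, $\kappa$, $\gamma$ and a simple critical orbit of period $T$. For every sufficiently small $\varepsilon_0$, and all $\varepsilon\in(0,\varepsilon_0]$ outside a set of measure $O(\varepsilon_0^2)$, the map $F_\varepsilon$ has a shearless curve within $O(\varepsilon)$ of that orbit. Its rotation number is $\varepsilon/T+O(\varepsilon^2)$.
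\end{theorem}

For a fixed $n$ there are finitely many simple critical orbits with $E\le E_0$, so we may remove all their exceptional sets together. Consequently, for small $K$ and all $K_1\in(0,K]$ outside a set of measure $O(K^{3/2})$, the number of coexisting shearless curves in the cell is at least the value in (\ref{law1}) or (\ref{law2}). This holds also for $\kappa<1$, where no isochronous bifurcation has yet occurred.

\section{Conclusions}\label{s6}

We determined the number of elliptic period-one points and the isochronous routes for all parameters of the two-harmonic standard map. The generic route advances in steps of $\gcd(m_2-m_1,m_2+m_1)$. Pitchforks occur only at isolated phases, and only at $K_2=K_1$.

The number of secondary shearless curves in one island is unbounded as the ratio of the harmonics grows. In the small-amplitude limit, the phase shift changes the exponent of this growth from $4/5$ to $4/7$.

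The shearless results are asymptotic. Theorem~\ref{t4} excludes the layer $E>E_0$ next to the outer separatrix, and it does not describe the crossover in which $\cos\gamma\to0$ as $n\to\infty$. For the map itself we obtain a lower bound, at amplitudes whose smallness depends on $n$.

\appendix
\section{Fixed point analysis}

\subsection{Degenerate points}

Put $u=K_1\cos\alpha$ and $v=K_2\cos\beta$. The equation $f=0$ reads
\begin{equation}\label{Y}
nK_1\sin\alpha+K_2\sin\beta=0,
\end{equation}
and it implies
\begin{equation}\label{hyp}
v^2-n^2u^2=K_2^2-n^2K_1^2 .
\end{equation}
At a degenerate point $v=-u$, so $u^2=K_1^2(n^2-\kappa^2)/(n^2-1)$. Hence $1\le\kappa\le n$, and $\sin\alpha=\sin\beta=0$ holds exactly when $\kappa=1$.

If $\kappa>1$, the derivatives
\[
\partial_{K_2}f=\frac{\sin\beta}{2\pi m_2},\qquad f''=-2\pi K_2\Bigl(m_2-\frac{m_1}n\Bigr)\sin\beta
\]
are nonzero and have opposite signs. This is a saddle-node, and two zeros are born as $K_2$ increases.

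If $\kappa=1$, then $f$ is odd about the degenerate point for all amplitudes. The derivatives
\[
\partial_{K_2}f'=\cos\beta,\qquad f'''=-4\pi^2K_2(m_2^2-m_1^2)\cos\beta
\]
are nonzero and have opposite signs. This is a pitchfork, and again two zeros are born as $K_2$ increases.

Simple zeros of $f$ alternate between wells and saddles. Thus $N$ changes only at degenerate points, and each of them adds one well. Continuation from the single-harmonic limits gives $N=m_1$ for $\kappa<1$ and $N=m_2$ for $\kappa>n$.

\subsection{Proof of Theorems \ref{t1} and \ref{t3}}

On the torus of $(\alpha,\beta)$, the function $\chi=m_1\beta-m_2\alpha$ is defined modulo $2\pi d$. As $x$ runs over a period, $(\alpha,\beta)$ covers the closed curve $\chi\equiv m_1\varphi$ exactly $d$ times. We count the intersections of this curve with the curve (\ref{Y}).

Let $1<\kappa<n$ and $\sigma(\beta)=\arcsin[(\kappa/n)\sin\beta]$. The curve (\ref{Y}) consists of the circle $\alpha=-\sigma(\beta)$ and its translate by $(\pi,\pi)$. On the first circle,
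\[
\chi=m_1\beta+m_2\sigma(\beta),\qquad \frac{d\chi}{d\beta}=\frac{m_1R}{K_1\cos\sigma},\qquad R=K_1(\cos\sigma+\kappa\cos\beta).
\]
We have $R<0$ exactly on $|\beta-\pi|<\beta_0$, where $\beta_0\in(0,\pi/2)$ solves $\kappa\cos\beta_0=\cos\sigma(\beta_0)$. This gives
\[
\sin\sigma(\beta_0)=\sqrt{\frac{\kappa^2-1}{n^2-1}},\qquad \sin\beta_0=\frac n\kappa\sin\sigma(\beta_0).
\]
On that interval $\chi$ decreases from $m_1\pi+\Delta$ to $m_1\pi-\Delta$. In the absence of degenerate points, the first circle therefore contributes $Z(m_1(\varphi-\pi),\Delta)$ saddles. Since $\chi$ gains $2\pi m_1$ in a full turn, it contributes $m_1$ more wells than saddles.

The translation by $(\pi,\pi)$ reverses the sign of $R$ and adds $(m_1-m_2)\pi$ to $\chi$. So the second circle contributes $Z(m_1(\varphi-\pi)+(m_2-m_1)\pi,\Delta)$ wells.

If $(m_2-m_1)/d$ is odd, the two arithmetic progressions being counted interlace. If it is even, they coincide. In both cases
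\begin{equation}
N=m_1+g\,\#\{k\in\mathbb Z:|m_1(\varphi-\pi)+g\pi k|<\Delta(\kappa)\},
\end{equation}
and degenerate points occur exactly when equality holds for some $k$.

In increasing order, the numbers $|m_1(\varphi-\pi)+g\pi k|$ are the $\ell_j$, and $\ell_r\le\Delta(n)\le\ell_{r+1}$. This proves (\ref{N}) for $1<\kappa<n$. Comparison with $N=m_1$ for $\kappa<1$ shows that the jump at $\kappa=1$ is $g$ if $\ell_1=0$, and zero otherwise. Likewise, the jump at $\kappa=n$ is $g$ if $\ell_r=\Delta(n)$, and zero otherwise. Every jump equals the number of degenerate points, so both theorems follow.

\subsection{Proof of Theorem \ref{t2}}

We must subtract the wells with $R\ge4$. The vector $(-K_2\cos\beta,\,nK_1\cos\alpha)$ is tangent to the curve (\ref{Y}), and the derivative of $\chi$ along it is $m_2R$. Hence $\chi$ is strictly monotone on each arc where $R\ge4$.

The curve (\ref{Y}) doubly covers the part of the hyperbola (\ref{hyp}) inside the rectangle $|u|\le K_1$, $|v|\le K_2$, with the two sheets joined over the corners. The line $u+v=4$ meets the hyperbola at $u=u_\pm$.

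Suppose first that $\kappa<n$. The branches are graphs over $v$ with $|du/dv|\le1/n$, so $R$ increases with $v$. On the right branch it goes from $K_1-K_2$ to $K_1+K_2$, and on the left branch from $-K_1-K_2$ to $K_2-K_1$. The roots $u_+>0$ and $u_-<0$ belong to the right and left branches, respectively. If $K_1-K_2\ge4$, every well has $R\ge4$.

Suppose next that $\kappa\ge n$. The lower branch has $R\le0$. On the upper branch,
\[
R=u+\sqrt{K_2^2-n^2K_1^2+n^2u^2}
\]
is convex in $u$ and equals $K_2\pm K_1$ at $u=\pm K_1$. It is below 4 exactly for $u_-<u<u_+$, and nowhere if $D\le0$. Thus every well has $R\ge4$ if $D\le0$ or $u_+\le-K_1$.

In all remaining cases, the set $R\ge4$ consists of at most two arcs.
\begin{itemize}
\item If $K_1+K_2\ge4$, there is an arc centered at $(\alpha,\beta)=(0,0)$. Its ends are $\pm(-a,b)$, with $a=\arccos(u_+/K_1)$ and $b=\arccos[(4-u_+)/K_2]$. On it $\chi$ sweeps $[-\Lambda_+,\Lambda_+]$.
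\item If $K_2-K_1\ge4$, there is an arc centered at $(\pi,0)$. Its ends are $(\pi,0)\pm(a,b)$, with $a=\arccos(-u_-/K_1)$ and $b=\arccos[(4-u_-)/K_2]$. On it $\chi$ sweeps $-m_2\pi+[-\Lambda_-,\Lambda_-]$.
\end{itemize}
Counting the solutions of $\chi\equiv m_1\varphi$ on these arcs gives (\ref{Nell}).

\section{Period function analysis}

We prove Theorem~\ref{t4}. Let $q=1$ when $|\cos\gamma|\ge c_0$, and $q=2$ when $\cos\gamma=0$. Write $\mu=\kappa/n^2$, $V_0=1-\cos\theta$, $E=1-\cos a$ and $E_0=1-\cos a_0$. Constants depend only on $\kappa$, $E_0$ and $c_0$. We fix a large constant $M$ and then take $n$ large.

\subsection{Expansion of the period}

Let $M/n\le a\le a_0$, and let $\mathcal C$ be the boundary of the rectangle $|\mathrm{Re}\,\theta|\le a+1/n$, $|\mathrm{Im}\,\theta|\le1/n$. We have
\[
E-V_0=2\sin\frac{a+\theta}2\,\sin\frac{a-\theta}2 .
\]
On $\mathcal C$, the modulus of this expression is comparable to $|\theta^2-a^2|\ge a/n$, whereas $|\mu\cos(n\theta+\gamma)|\le Cn^{-2}$. The ratio of the perturbation to $|E-V_0|$ is thus at most $C/(na)\le1/2$.

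By Rouch\'e's theorem, $E-V$ has exactly two zeros inside $\mathcal C$. It is positive at $\theta=0$ and negative for real $\theta$ with $a+1/n\le|\theta|\le\pi$. So the level $H=E$ is a single closed orbit in the cell and, with the appropriate branch of the root,
\begin{equation}
T(E)=\oint_{\mathcal C}\frac{d\theta}{\sqrt{2(E-V_0+\mu\cos(n\theta+\gamma))}} .
\end{equation}

Differentiate $i$ times with the contour fixed, where $i=1,2,3$, and expand in $\mu$ through order $q$. For $\nu>1$ we have $\oint_{\mathcal C}|\theta^2-a^2|^{-\nu}|d\theta|\le C_\nu a^{-\nu}n^{\nu-1}$. Taking $\nu=i+q+3/2$ in the Taylor remainder, we obtain
\begin{equation}\label{exp}
T^{(i)}=\sum_{k=0}^{q}\frac{\mu^k}{k!}\,\partial_E^{\,i+k}\oint_{\mathcal C}\frac{\cos^k(n\theta+\gamma)\,d\theta}{\sqrt{2(E-V_0)}}
+O\bigl(n^{i-q-3/2}a^{-i-q-3/2}\bigr).
\end{equation}

Let $Q_\lambda(E)=\mathsf P_{\lambda-1/2}(1-E)$, where $\mathsf P$ is the Legendre function. The Mehler--Dirichlet formula \cite[Eq.~14.12.1]{dlmf} gives
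\[
\oint_{\mathcal C}\frac{\cos(\lambda\theta+\gamma)\,d\theta}{\sqrt{2(E-V_0)}}=2\pi\cos\gamma\;Q_\lambda(E).
\]
The terms $k=0,1,2$ in (\ref{exp}) are therefore the $i$th derivatives of
\begin{equation}\label{terms}
T_0=2\pi Q_0,\qquad 2\pi\mu\cos\gamma\;Q_n',\qquad \frac\pi2\mu^2\bigl(Q_0''+\cos2\gamma\;Q_{2n}''\bigr).
\end{equation}
The series $T_0=2\pi\,{}_2F_1(\frac12,\frac12;1;E/2)$ has positive coefficients. Hence $T_0'\ge\pi/4$ and $T_0'=\pi/4+O(a^2)$.

We use the large-degree Bessel approximation of the Legendre functions \cite[Eqs.~14.6.1, 14.9.3, 14.15.11]{dlmf}, together with the large-argument expansion of the Bessel function. For fixed $k$, uniformly for $1/\lambda\le a\le a_0$, they give
\begin{equation}\label{leg}
Q_\lambda^{(k)}=\left(\frac{\lambda}{\sin a}\right)^{k}\sqrt{\frac{2}{\pi\lambda\sin a}}
\left[\cos\Bigl(\lambda a+\frac{k\pi}2-\frac\pi4\Bigr)+O\Bigl(\frac1{\lambda a}\Bigr)\right].
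\end{equation}
For $q=2$, the middle term of (\ref{terms}) vanishes identically. The derivatives of $\mu^2Q_0''$ are $O(n^{-4})$ and are absorbed by the remainder in (\ref{exp}).

Put $\lambda=qn$ and $z=\lambda a$. In both cases we conclude that, for $j=0,1,2$,
\begin{equation}\label{main}
T^{(1+j)}=T_0^{(1+j)}+A\left(\frac\lambda{\sin a}\right)^{j}\left[\cos\Bigl(z+\psi+\frac{j\pi}2\Bigr)+O(1/z)\right].
\end{equation}
Here $\psi$ is a constant independent of $j$, and
\[
A=\begin{cases}
2\sqrt{2\pi}\,\kappa|\cos\gamma|\,n^{-1/2}(\sin a)^{-5/2},&q=1,\\
4\sqrt\pi\,\kappa^2\,n^{-3/2}(\sin a)^{-7/2},&q=2 .
\end{cases}
\]
Equivalently, $A=(\pi/4)(a_*/\sin a)^{q+3/2}$, with
\begin{equation}\label{astar}
a_*=\left(\frac{128\kappa^2\cos^2\gamma}{\pi n}\right)^{1/5}\quad(q=1),\qquad
a_*=\left(\frac{256\kappa^4}{\pi n^3}\right)^{1/7}\quad(q=2).
\end{equation}

\subsection{Counting the zeros}

Let $z_*=\lambda a_*$, and regard $G=T'/A$ and $B=T_0'/A>0$ as functions of $z$. By (\ref{main}),
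\begin{equation}\label{G}
G=B+\cos(z+\psi)+O(1/z).
\end{equation}
For $2a_*\le a\le a_0$ we have $B\ge2$, so $G$ has no zeros there.

For $z\le2z_*$ we have $B=(z/z_*)^{q+3/2}+O(a_*^2)$, and both $G$ and $1/A$ are bounded. Moreover, $dE/dz=(\sin a)/\lambda$, and the first two $z$-derivatives of $\ln A$ are $O(1/z)$. The cases $j=1,2$ of (\ref{main}) then give
\begin{equation}\label{Gp}
G_z=-\sin(z+\psi)+O(1/z),\qquad G_{zz}=-\cos(z+\psi)+O(1/z).
\end{equation}
Choose $M$ so that all the $O(1/z)$ errors are less than $1/4$.

Consider one period, on which $t=z+\psi$ modulo $2\pi$ runs from $0$ to $2\pi$. Since $B>0$, we have $G>0$ outside $[\pi/3,5\pi/3]$. By (\ref{Gp}), $G$ is decreasing on $[\pi/3,2\pi/3]$, strictly convex on $[2\pi/3,4\pi/3]$, and increasing on $[4\pi/3,5\pi/3]$. Thus each period contains at most two zeros, counted with multiplicity. It contains exactly two simple zeros if $G<0$ at $t=\pi$.

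Let $w=C_1(1+z_*a_*^2)$, with $C_1$ a large constant. For $z\le z_*/2$ we have $B<1/4$, so $G<0$ at $t=\pi$. For $z_*/2\le z\le z_*-w$ we have
\[
B\le1-w/z_*+O(a_*^2),
\]
and the error in (\ref{G}) is $O(1/z_*)$. So again $G<0$ at $t=\pi$. In the same way, $B\ge1+w/z_*-O(a_*^2)$ gives $G>0$ for $z_*+w\le z\le2z_*$.

It follows that both the number of zeros and the number of simple zeros in $M/n\le a\le a_0$ equal
\[
z_*/\pi+O(w).
\]
By (\ref{astar}), $w=O(n^{2/5})$ for $q=1$ and $w=O(1)$ for $q=2$. These are the expressions (\ref{law1}) and (\ref{law2}).

\subsection{The innermost orbits}

It remains to show that only $O(1)$ critical orbits have $E<1-\cos(M/n)$. In the variable $s=n\theta$, these orbits lie in a fixed bounded interval. They move, with unchanged periods, in the potential
\[
W(s)=\frac{1-\cos hs}{h^2}-\kappa\cos(s+\gamma),\qquad h=1/n .
\]
This function is entire in $(s,h,\gamma)$, and the parameters range over the compact set $[0,1]\times[0,2\pi]$.

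Label each closed orbit by its right turning point $s_+$. The set of admissible $(s_+,h,\gamma)$ and the left turning point $s_-$ are globally subanalytic. Hence
\[
T=2\int_{s_-}^{s_+}[2(W(s_+)-W(s))]^{-1/2}ds
\]
is a convergent parametric integral of a globally subanalytic function.

Such an integral is a finite sum of products of globally subanalytic functions and their logarithms \cite{clr,cm}. It is therefore definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ \cite{vdd}. In an o-minimal structure, the members of a definable family of sets have a uniformly bounded number of connected components. We apply this to the sets $\{s_+:\partial T/\partial s_+=0\}$.

For $h=1/n$ these sets are discrete. Indeed, on each maximal annulus of closed orbits, $T$ is analytic and tends to infinity at the outer boundary, which contains an equilibrium. Their cardinality is thus bounded independently of $n$ and $\gamma$. This completes the proof of Theorem~\ref{t4}.

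\section{Persistence of the shearless curves}

We prove Theorem~\ref{t5} by a KAM iteration that follows the extremum of the frequency. Constants may now depend on the chosen orbit, but not on $\varepsilon_0$ or on the step.

\subsection{Initial coordinates}

The map (\ref{F}) is the symplectic Euler scheme for $H$. By backward error analysis \cite[Ch.~IX]{hlw}, there is a Hamiltonian $H_\varepsilon=H+O(\varepsilon)$, polynomial in $\varepsilon$ and entire in $(\theta,p)$, whose time-$\varepsilon$ flow differs from $F_\varepsilon$ by $O(\varepsilon^{61})$. Both maps are holomorphic in $\varepsilon$. The estimate thus holds for small complex $\varepsilon$, on a complex neighborhood of the orbit.

Introduce action-angle variables for $H_\varepsilon$ near the orbit. They are analytic in $\varepsilon$. At $\varepsilon=0$ the frequency has a nondegenerate critical point, which continues analytically in $\varepsilon$. We translate it to $I=0$. On a fixed complex domain, with $|\mathrm{Im}\,\vartheta|<s_0$, the map becomes
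\begin{equation}\label{Gform}
\mathcal G(\vartheta,I)=\bigl(\vartheta+\Omega(I,\varepsilon)+X,\ I+Y\bigr).
\end{equation}
Here $X,Y=O(\varepsilon^{61})$, and $\Omega=\Omega_0$ satisfies
\[
\Omega_0(0,\varepsilon)=\frac{2\pi\varepsilon}{T}+O(\varepsilon^2),\qquad \partial_I\Omega_0(0,\varepsilon)=0,\qquad
\partial_I^2\Omega_0=\varepsilon\bigl(b_0+O(|I|+|\varepsilon|)\bigr),\quad b_0\ne0 .
\]

The map preserves the area element and the area enclosed by each closed curve. Writing $\langle\cdot\rangle$ for the mean over $\vartheta$, we have
\begin{equation}\label{area}
(1+X_\vartheta)(1+Y_I)-(\Omega_I+X_I)Y_\vartheta=1,\qquad \langle Y\rangle=-\langle YX_\vartheta\rangle .
\end{equation}
These identities extend to complex arguments. They are preserved under conjugation by Hamiltonian flows and by translations of $I$.

\subsection{The iteration}

It suffices to treat $\varepsilon\in\mathcal A_0=[\varepsilon_0/2,\varepsilon_0]$ and then sum over dyadic intervals. Set $\eta_0=\varepsilon_0$, $\eta_{j+1}=\eta_j^{3/2}$ and $s_j=s_0(1+2^{-j})/2$. We construct nested compact sets $\mathcal A_j$ and real-analytic maps $\mathcal G_j$, of the form (\ref{Gform}) and satisfying (\ref{area}), on the complex domains
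\[
\mathcal D_j=\{|\mathrm{Im}\,\vartheta|<s_j,\ |I|<\eta_j^5,\ \operatorname{dist}(\varepsilon,\mathcal A_j)<\eta_j^5\}.
\]
The inductive hypotheses, which hold for $j=0$, are
\begin{equation}\label{ind}
|X_j|,|Y_j|\le\eta_j^{60},\qquad \partial_I\Omega_j(0,\varepsilon)=0,\qquad
\|\Omega_j-\Omega_0\|_{C^2(\mathcal D_j)}\le\sum_{i<j}\eta_i^{30}.
\end{equation}
In particular, $\Omega_j$ is bounded in $C^2$, and $\partial_I^2\Omega_j/\varepsilon$ is close to $b_0$.

Write $\eta=\eta_j$ and $\omega_j(\varepsilon)=\Omega_j(0,\varepsilon)$. Define
\[
\mathcal A_{j+1}=\{\varepsilon\in\mathcal A_j:\ |e^{ik\omega_j(\varepsilon)}-1|\ge\eta^3\ \text{ for }1\le k\le1/\eta\}.
\]
For $|I|<\eta^5$ and $\operatorname{dist}(\varepsilon,\mathcal A_{j+1})<\eta^5$, the frequency $\Omega_j$ is within $O(\eta^5)$ of a value of $\omega_j$ on $\mathcal A_{j+1}$. Hence $|e^{ik\Omega_j}-1|\ge\eta^3/2$ for $0<|k|\le1/\eta$.

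In what follows we shrink this domain a bounded number of times, keeping the radii above $\eta^5/8$ and the strip wider than $s_{j+1}$. By Cauchy's estimates, each derivative costs at most a factor $C\eta^{-5}$.

Let $\hat Y_k$ be the Fourier coefficients of $Y_j$, and let $\Psi$ be the time-one flow of
\[
S=-\sum_{0<|k|\le1/\eta}\frac{\hat Y_k\,e^{ik\vartheta}}{ik\,(e^{ik\Omega_j}-1)}=O(\eta^{56}).
\]
The first derivatives of $S$ are $O(\eta^{51})$, and the second derivatives are $O(\eta^{46})$. Thus $\Psi=(\vartheta+S_I,\,I-S_\vartheta)+O(\eta^{97})$. The map $\Psi^{-1}\mathcal G_j\Psi$ has the form (\ref{Gform}), with frequency $\Omega_j$ and errors
\[
\tilde X=O(\eta^{51}),\qquad
\tilde Y=Y_j+S_\vartheta(\vartheta+\Omega_j,I)-S_\vartheta(\vartheta,I)+O(\eta^{97}).
\]
The terms containing $S$ cancel the modes $0<|k|\le1/\eta$ of $Y_j$. The higher modes sum to at most $C2^j\exp(-c2^{-j}/\eta)=O(\eta^{97})$. The mean of $Y_j$ is $O(\eta^{115})$ by (\ref{area}). Therefore $\tilde Y=O(\eta^{97})$. The first identity in (\ref{area}) now gives $\tilde X_\vartheta=O(\eta^{92})$, so $\tilde X-\langle\tilde X\rangle=O(\eta^{92})$.

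Absorb $\langle\tilde X\rangle$ into the frequency. Its $I$-derivative is $O(\eta^{46})$, while $|\partial_I\Omega_j|\ge c\varepsilon_0|I|\ge c\eta|I|$. By Rouch\'e's theorem, the new frequency has a unique critical point in the reduced disc. This point is $O(\eta^{45})$, analytic in $\varepsilon$, and real for real $\varepsilon$. Translating it to $I=0$ defines $\mathcal G_{j+1}=\Psi_j^{-1}\mathcal G_j\Psi_j$, with
\begin{equation}\label{step}
\Psi_j-\mathrm{id}=O(\eta^{45}),\qquad \Omega_{j+1}-\Omega_j=O(\eta^{45})
\end{equation}
on the domain of radius $\eta^5/8$. The second difference is $O(\eta^{35})$ in $C^2(\mathcal D_{j+1})$. The new errors are $O(\eta^{92})$, which is less than $\eta^{90}=\eta_{j+1}^{60}$ for small $\varepsilon_0$. This proves (\ref{ind}) for $j+1$.

\subsection{Measure and convergence}

By (\ref{step}) and Cauchy's estimate, $\omega_{j+1}-\omega_j$ has Lipschitz constant $O(\eta_j^{40})$ on $\mathcal A_{j+1}$. Since $\omega_0'=2\pi/T+O(\varepsilon_0)$, we obtain
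\[
|\omega_j(\varepsilon)-\omega_j(\varepsilon')|\ge(\pi/T)|\varepsilon-\varepsilon'|\qquad\text{on }\mathcal A_j .
\]
The values of $\omega_j$ on $\mathcal A_j$ lie in $[0,2\pi]$. In this interval, each of the at most $1/\eta_j$ conditions defining $\mathcal A_{j+1}$ removes a set of measure $O(\eta_j^3)$. Hence $\mathcal A_j\setminus\mathcal A_{j+1}$ has measure $O(\eta_j^2)$, and the total measure removed is $O(\varepsilon_0^2)$.

Fix $\varepsilon\in\bigcap_j\mathcal A_j$, and let $\Phi_j=\Psi_0\circ\cdots\circ\Psi_{j-1}$. By (\ref{step}), the first derivatives of $\Phi_j$ are uniformly bounded, and $\Phi_{j+1}-\Phi_j=O(\eta_j^{45})$ on the domain of radius $\eta_j^5/8$. The derivatives of this difference up to order four are therefore $O(\eta_j^{25})$ on $\mathcal D_{j+1}$.

It follows that the $\Phi_j$ are bounded in $C^4(\mathcal D_j)$. Their cubic Taylor polynomials in $I$ at $I=0$ converge, uniformly for $|\mathrm{Im}\,\vartheta|<s_0/2$, to a near-identity analytic map $\Phi$. The cubic Taylor polynomials of $\Omega_j$ also converge, and those of $X_j$ and $Y_j$ tend to zero. Passing to the limit in $\mathcal G_0\circ\Phi_j=\Phi_j\circ\mathcal G_j$ gives
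\[
\mathcal G_0\circ\Phi(\vartheta,I)=\Phi(\vartheta+\omega+bI^2+b'I^3,\,I)+O(I^4),
\]
where $\omega=\lim\omega_j$ and $2b/\varepsilon$ is close to $b_0\neq0$. This is the form (\ref{nf}).

Finally, $\omega-\omega_j=O(\eta_j^{45})$, so $|e^{ik\omega}-1|\ge\eta_j^3/2$ for $1\le k\le1/\eta_j$. For $k>1/\eta_0$, choosing the least such $j$ gives $|e^{ik\omega}-1|\ge k^{-9/2}/2$. Thus $\omega/2\pi$ is Diophantine. The circle $\Phi(\vartheta,0)$ lies within $O(\varepsilon)$ of the original orbit, and $\omega=2\pi\varepsilon/T+O(\varepsilon^2)$. This proves Theorem~\ref{t5}.

\end{document}
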